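\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Conf}{\mathcal{C}_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}

\allowdisplaybreaks

\begin{document}

\title[The highest equilibrium of point charges on the sphere]{The highest equilibrium of equal point charges on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest critical value in Thomson's problem and in the logarithmic Fekete problem. For every number $N$ of equal charges on a sphere of any dimension, the regular polygon on a great circle has strictly larger energy than any other equilibrium. The same holds for the Riesz $s$-energy for all $N$ if $0\le s\le2$, and for all $s\ge0$ if $N\ge20$. The proof gives a global gradient inequality, which we apply to the gradient flow and to the topology of the sublevel sets. In the logarithmic case we also bound the potential of each single charge.
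\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The variational framework}

Let $n,N\ge2$ and let $\Conf$ be the manifold of all $N$-tuples $X=(x_1,\dots,x_N)$ of distinct points of the unit sphere $\Sph^n\subset\R^{n+1}$. The \emph{Riesz $s$-energy}, for $s>0$, and the \emph{logarithmic energy} of $X$ are
\begin{equation*}
E_s(X)=\sum_{i<j}\frac1{|x_i-x_j|^s},
\qquad
E_0(X)=\sum_{i<j}\log\frac1{|x_i-x_j|}.
\end{equation*}
An \emph{equilibrium} is a critical point of $E_s$ on $\Conf$, that is, a configuration in which the force on each charge is normal to the sphere.

On $\Sph^2$, the minimization of $E_1$ is known as Thomson's problem~\cite{T04}, while $E_0$ is the subject of Smale's seventh problem~\cite{SS93,S98}. The lowest critical value has been studied at length, see~\cite{CK07} and the monograph~\cite{BHS19}.

Far less is known about the other equilibria, as stressed in~\cite{ABCFVV25}. For $s=0$, they have barycenter at the origin~\cite{DLT02} and, on $\Sph^2$, none of them is a local maximum~\cite{B13}. Still for $s=0$, those with $N=n+3$ points are analyzed in~\cite{DM19}, and a complete list for $N\le6$ was obtained in~\cite{ABCFVV25} by Gr\"obner basis computations.

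\subsection{The highest critical value: charges and triangles}

Since the energy blows up at collisions, it has no maximum. We are concerned with the following question: \emph{how large can the energy of an equilibrium be?}

A natural candidate is the \emph{equator} $P_N$, the regular $N$-gon inscribed in a great circle, which is an equilibrium by symmetry and already appears in~\cite{SS93}. One has
\begin{equation}
\label{eqi:values}
E_0(P_N)=-\frac N2\log N,
\qquad
E_1(P_N)=\frac N4\sum_{k=1}^{N-1}\frac1{\sin\frac{\pi k}N},
\qquad
E_2(P_N)=\frac{N(N^2-1)}{24}.
\end{equation}
The closest earlier result we know of concerns hard caps on $\Sph^2$, formally the case $s=\infty$. There the equatorial ring is the critical configuration of smallest radius, see Kusner--Kusner--Lagarias--Shlosman~\cite{KKLS18} and, for hard spheres in a box, Baryshnikov--Bubenik--Kahle~\cite{BBK14}. In that model only touching caps interact. For finite $s$ all pairs interact and, to our knowledge, the answer was available only for the few small $N$ for which all equilibria have been listed. We have not seen the extremality of $P_N$ recorded as a formal conjecture.

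We test the equilibrium equations against the tangent vector field
\begin{equation}
\label{eqi:V}
V_j=\sum_{i\ne j}(\pi-\theta_{ij})\,\omega_{ji},
\qquad j=1,\dots,N,
\end{equation}
where $\theta_{ij}$ is the geodesic distance between $x_i$ and $x_j$, and $\omega_{ji}$ is the unit tangent vector at $x_j$ pointing towards $x_i$. Each summand is a radial field of the kind used in monotonicity formulas for stationary networks~\cite{AA76}. The product $\langle\nabla E_s,V\rangle$ is a triple sum, which we symmetrize as in Melnikov's curvature identity~\cite{M95}. We then split it into terms attached to single charges and terms attached to triangles. Splittings of this type underlie the three-point bounds of~\cite{BV08,CW12}, which concern optimal configurations.

\subsection{Dealing with a single charge}

Fix a charge, list the others by increasing distance from it, and let $\omega_1,\dots,\omega_{N-1}$ be their directions. We call
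\begin{equation}
\label{eqi:rank}
\varrho_l=1+\sum_{k<l}\frac{1+\omega_k\cdot\omega_l}2
\end{equation}
the \emph{rank} of the $l$-th neighbor. On a great circle, $\varrho_l$ is the number of steps needed to reach that neighbor. Convexity allows us to replace each distance by $2\pi\varrho_l/N$. A Bellman function, in the spirit of Burkholder's method~\cite{B84}, then shows that collinear directions are the worst case.

\subsection{Dealing with the triangles}

The cosines of the angles of a spherical triangle are linear combinations of four cotangents, with a common positive factor. This reduces the triangle terms to properties of $x\cot x$. For $s\le2$, every triangle contributes with the right sign. For larger $s$, some large triangles may not, but their total contribution is outweighed by that of the triangles with a short side. To compare the two, we measure both against the distance of the configuration from its best approximating plane.

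\subsection{Main results}

The first two results below hold under the assumption
\begin{equation}
\label{eqi:range}
0\le s\le2\ \text{ and }\ N\ge2,
\qquad\text{or}\qquad
s>2\ \text{ and }\ N\ge20.
\end{equation}
Thus the Coulomb and the logarithmic interactions are covered for every $N$.

\begin{theorem}[The equator is the highest equilibrium]
\label{resi:equator}
Assume~\eqref{eqi:range}. If $X\in\Conf$ is a critical point of $E_s$, then
\begin{equation*}
E_s(X)\le E_s(P_N).
\end{equation*}
Equality holds if and only if $X$ is a regular $N$-gon inscribed in a great circle.
\end{theorem}

We do not settle the case $s>2$ with $N<20$.

The inequality in Theorem~\ref{resi:equator} is a special case of an estimate for arbitrary configurations. We set
\begin{equation}
\label{eqi:kappa}
\kappa=\frac14\ \text{ if }s=0,
\qquad
\kappa=\frac{s}{2^{s+2}}\ \text{ if }s>0.
\end{equation}

\begin{theorem}[Gradient inequality]
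\label{resi:gradient}
Assume~\eqref{eqi:range}. Every $X\in\Conf$ satisfies
\begin{equation*}
|\nabla E_s(X)|^2\ge2\kappa N\,\big(E_s(X)-E_s(P_N)\big).
\end{equation*}
\end{theorem}

For $s=0$, an independent argument shows that the comparison with the equator holds charge by charge.

\begin{theorem}[Pointwise bound for $s=0$]
\label{resi:pointwise}
If $X\in\Conf$ is a critical point of $E_0$, then
\begin{equation}
\label{eqi:ball}
\prod_{j=1}^N|z-x_j|\ge1-|z|^N
\quad\text{for all $z\in\R^{n+1}$ with $|z|\le1$.}
\end{equation}
In particular, $\prod_{j\ne i}|x_i-x_j|\ge N$ for every $i$.
\end{theorem}

\subsection{An application to the gradient flow}

Above the level of the equator, the energy decays at a uniform rate and its sublevel sets no longer change homotopy type.

\begin{corollary}[Flow and sublevel sets]
\label{resi:flow}
Assume~\eqref{eqi:range}. Every solution of $\dot X=-\nabla E_s(X)$ exists for all $t\ge0$ and satisfies
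\begin{equation*}
E_s(X(t))-E_s(P_N)\le e^{-2\kappa Nt}\,\big(E_s(X(0))-E_s(P_N)\big).
\end{equation*}
For every $L>E_s(P_N)$, the compact set $\{E_s\le L\}$ is a strong deformation retract of $\Conf$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and some facts on spherical triangles. Section~\ref{sec:reduction} treats the terms attached to single charges, and Section~\ref{sec:triangles} those attached to triangles. Theorems~\ref{resi:equator} and~\ref{resi:gradient} and Corollary~\ref{resi:flow} are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:log} contains the proof of Theorem~\ref{resi:pointwise}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{General notation}

We give $\Conf$ the product metric, so that $\langle Y,Z\rangle=\sum_jY_j\cdot Z_j$ and $|Y|^2=\langle Y,Y\rangle$ for tangent vectors. For $i\ne j$ we write
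\begin{equation*}
u_{ij}=\pi-\theta_{ij},
\qquad
\omega_{ji}=\frac{x_i-x_j\cos\theta_{ij}}{\sin\theta_{ij}},
\end{equation*}
with $\omega_{ji}=0$ if $x_i=-x_j$. The vectors $u_{ij}\omega_{ji}$ are continuous on $\Conf$, and hence so is the field $V$ in~\eqref{eqi:V}.

A \emph{triangle} is a set of three distinct points of $\Sph^n$. It is \emph{non-degenerate} if they are linearly independent. A configuration is \emph{generic} if it contains no antipodal pair and all its triangles are non-degenerate. Generic configurations are dense, because $n\ge2$. The symbol $\sum_\triangle$ denotes the sum over the $\binom N3$ triangles of a configuration.

\subsection{The energy in geodesic terms}

For $|u|<\pi$, let $g(u)=(2\cos\frac u2)^{-s}$ if $s>0$ and $g(u)=-\log(2\cos\frac u2)$ if $s=0$. Then
\begin{equation*}
E_s(X)=\sum_{i<j}g(u_{ij}),
\qquad
\nabla_jE_s(X)=\sum_{i\ne j}g'(u_{ij})\,\omega_{ji},
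\end{equation*}
and $g''(0)=\kappa$. The Taylor coefficients of $-\log\cos\frac u2$ are non-negative, as are those of its exponentials $\cos^{-s}\frac u2$. Hence
\begin{equation*}
\tilde g(u)=g(u)-g(0)-\frac\kappa2\,u^2
\end{equation*}
is a series in $u^4,u^6,\dots$ with non-negative coefficients, convergent for $|u|<\pi$. Its derivative is
\begin{equation}
\label{eq:T}
T(u)=\tilde g'(u)=\kappa\Big(\frac{2\tan\frac u2}{\cos^s\frac u2}-u\Big).
\end{equation}
In particular, $T(u)$ and $T(u)/u^3$ are non-negative and non-decreasing on $(0,\pi)$.

\subsection{Two auxiliary functions}

On $[0,\pi)$ we consider
\begin{equation*}
h(x)=1-x\cot x=2\sum_{k\ge1}\zeta(2k)\Big(\frac x\pi\Big)^{2k}=\frac{x^2}3+\cdots.
\end{equation*}
Both $h(x)$ and $h(x)-x^2/3$ are non-negative, increasing, convex and superadditive. We will use the identity
\begin{equation}
\label{eq:h_reflect}
x\,h(\pi-x)=\pi-(\pi-x)\,h(x),
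\qquad 0<x<\pi,
\end{equation}
and the values
\begin{equation}
\label{eq:h_values}
h(\tfrac\pi4)=1-\tfrac\pi4<0.215,
\qquad
0.395<h(\tfrac\pi3)=1-\tfrac\pi{3\sqrt3}<0.396,
\qquad
h(\tfrac\pi2)=1.
\end{equation}

The second function is $q(x)=x(\pi-x)\cot x$. It is smooth on $[0,\pi]$, with $q(0)=\pi$ and $q(\pi-x)=-q(x)$. We set $m=3-\pi^2/4$, so that $0.532<m<0.533$.

\begin{lemma}[Subadditivity of $q$]
\label{res:q}
If $x,y\ge0$ and $x+y\le\pi$, then
\begin{equation*}
q(x)+q(y)\ge\pi+q(x+y)+m\,xy\,(\pi-x-y).
\end{equation*}
\end{lemma}

\begin{proof}
Recall that $\tan z=\sum_{k\ge0}t_kz^{2k+1}$ with $t_k=2(2/\pi)^{2k+2}\sum_{j\ge0}(2j+1)^{-2k-2}$. Thus $t_{k-1}>\frac{\pi^2}4t_k$ for $k\ge1$. Since
\begin{equation*}
q(\tfrac\pi2+z)=\big(z^2-\tfrac{\pi^2}4\big)\tan z
=-\tfrac{\pi^2}4z+\sum_{k\ge1}\big(t_{k-1}-\tfrac{\pi^2}4t_k\big)z^{2k+1},
\end{equation*}
we get $q'''\ge q'''(\frac\pi2)=2m$ on $[0,\pi]$. Now
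\begin{align*}
q(x)+q(y)-q(0)-q(x+y)
&=-\int_0^x\!\!\int_0^yq''(v+w)\,dw\,dv\\
&=\frac12\int_0^x\!\!\int_0^y\big(q''(\pi-v-w)-q''(x+y-v-w)\big)\,dw\,dv,
\end{align*}
by $q''(\pi-z)=-q''(z)$ and the substitution $(v,w)\mapsto(x-v,y-w)$. The last integrand is at least $2m(\pi-x-y)$.
\end{proof}

\subsection{Spherical triangles}
\label{subsec:triangles}

Consider a non-degenerate triangle with sides $a\le b\le c$ and opposite angles $A,B,C$. We write $\bar a=\pi-a$, $\bar b=\pi-b$, $\bar c=\pi-c$ and
\begin{equation*}
\alpha=\frac{b+c-a}2,\quad
\beta=\frac{c+a-b}2,\quad
\gamma=\frac{a+b-c}2,\quad
\delta=\pi-\frac{a+b+c}2.
\end{equation*}
These four numbers are positive and add up to $\pi$. Moreover,
\begin{equation*}
\alpha\ge\beta\ge\gamma,
\qquad
\gamma<\tfrac\pi3,
\qquad
c=\alpha+\beta,
\qquad
\bar b=\beta+\delta,
\qquad
\bar c=\gamma+\delta.
\end{equation*}
We define
\begin{equation*}
M_a=a+\bar b\cos C+\bar c\cos B,
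\qquad
Q=\frac{\pi^2}2+\sum_\cyc\Big(\bar b\,\bar c\cos A-\frac{\bar a^2}2\Big),
\end{equation*}
and $M_b$, $M_c$ by cyclic permutation. Being a polynomial in the vectors $u_{ij}\omega_{ji}$, the quantity $Q$ extends continuously to all triangles. For a non-decreasing $\tau\colon[0,\pi)\to[0,\infty)$ we let
\begin{equation}
\label{eq:R}
R_\tau=\sum_\cyc\tau(\bar a)\,M_a-\frac\pi2\sum_\cyc\min\{\tau(\bar b),\tau(\bar c)\}\,(1+\cos A).
\end{equation}
Summation by parts gives
\begin{equation}
\label{eq:abel}
R_\tau=\big(\tau(\bar a)-\tau(\bar b)\big)S_1+\big(\tau(\bar b)-\tau(\bar c)\big)S_2+\tau(\bar c)\,S_3,
\end{equation}
where
\begin{equation*}
S_1=M_a,
\qquad
S_2=M_a+M_b-\frac\pi2(1+\cos C),
\qquad
S_3=\sum_\cyc\Big(M_a-\frac\pi2(1+\cos A)\Big).
\end{equation*}
Finally, $D$ is the Gram determinant of the three vertices, and
\begin{equation*}
\Omega=\frac{2\sin\alpha\sin\beta\sin\gamma\sin\delta}{\sin a\sin b\sin c}>0.
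\end{equation*}

\begin{lemma}[Cotangent formulas]
\label{res:cot}
For a non-degenerate triangle, $D=2\Omega\sin a\sin b\sin c$ and
\begin{align}
S_1&=\Omega\,\big(h(\beta+\gamma+\delta)-h(\beta)-h(\gamma)+h(\delta)\big),
\label{eq:S1}\\
S_2&=\Omega\,\big(\tfrac\pi2(\cot\alpha+\cot\beta)-2h(\gamma)+2h(\delta)\big),
\label{eq:S2}\\
S_3&=\Omega\,\big(3h(\delta)-h(\alpha)-h(\beta)-h(\gamma)\big),
\label{eq:S3}\\
Q&=\Omega\,\big(q(\alpha)+q(\beta)+q(\gamma)-(\pi+\delta)\,\delta\cot\delta\big).
\label{eq:Q}
\end{align}
\end{lemma}

\begin{proof}
Since $\sin(\alpha+\delta)=\sin(\beta+\gamma)=\sin a$, the half-angle formulas of spherical trigonometry read
\begin{align*}
1-\cos A&=\frac{2\sin\beta\sin\gamma}{\sin b\sin c}=\Omega\,(\cot\alpha+\cot\delta),\\
1+\cos A&=\frac{2\sin\alpha\sin\delta}{\sin b\sin c}=\Omega\,(\cot\beta+\cot\gamma).
\end{align*}
Their product gives the formula for $D=\sin^2b\,\sin^2c\,\sin^2A$. Their sum and difference, and the analogous ones for $B$ and $C$, show that every affine function $\Lambda$ on $\R^3$ satisfies
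\begin{multline*}
\Lambda(\cos A,\cos B,\cos C)
=\frac\Omega2\Big(\Lambda(-1,1,1)\cot\alpha+\Lambda(1,-1,1)\cot\beta\\
+\Lambda(1,1,-1)\cot\gamma+\Lambda(-1,-1,-1)\cot\delta\Big).
\end{multline*}
With the sides frozen, our four quantities are affine in the cosines. The corresponding values of $\Lambda/2$ are
\begin{equation*}
\begin{array}{c|cccc}
 & (-1,1,1) & (1,-1,1) & (1,1,-1) & (-1,-1,-1)\\ \hline
S_1 & \pi-\alpha & \beta & \gamma & -\delta\\
S_2 & \pi/2 & \pi/2 & 2\gamma & -2\delta\\
S_3 & \alpha & \beta & \gamma & -3\delta\\
Q & \alpha(\pi-\alpha) & \beta(\pi-\beta) & \gamma(\pi-\gamma) & -\delta(\pi+\delta)
\end{array}
\end{equation*}
It remains to insert $x\cot x=1-h(x)$ and $(\pi-\alpha)\cot\alpha=h(\pi-\alpha)-1$.
\end{proof}

\section{Reduction to triangles}
\label{sec:reduction}

The goal of this section is the following inequality, which holds for all $s\ge0$ and $N\ge2$.

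\begin{theorem}[Energy excess and triangles]
\label{res:reduction}
Every generic $X\in\Conf$ satisfies
\begin{equation*}
N\big(E_s(X)-E_s(P_N)\big)+\frac\kappa2\,|V|^2+\sum_\triangle(\kappa Q+R_T)
\le\langle\nabla E_s(X),V\rangle.
\end{equation*}
\end{theorem}

Its proof rests on an extremal property of the ranks~\eqref{eqi:rank}.

\begin{lemma}[Rank inequality]
\label{res:rank}
Let $\varphi(x)=\sum_{p\ge0}c_p(x-\frac N2)^{2p}$, with all $c_p\ge0$, converge for $0<x<N$. If $\omega_1,\dots,\omega_{N-1}$ are unit vectors of a Euclidean space, then their ranks satisfy
\begin{equation*}
\sum_{l=1}^{N-1}\varphi(\varrho_l)\le\sum_{k=1}^{N-1}\varphi(k).
\end{equation*}
\end{lemma}

\begin{proof}
For $0\le l\le N-1$ and $|r|\le l$, let
\begin{equation*}
W_l(r)=\sum_{k=1}^{N-1-l}\varphi\Big(\frac{l+r}2+k\Big)
=\sum_{p\ge0}c_p\sum_{k=1}^{N-1-l}\Big(z_k+\frac r2\Big)^{2p},
\qquad z_k=k-\frac{N-l}2.
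\end{equation*}
The set of the $z_k$ is symmetric about $0$, so the odd powers of $z_k$ cancel in the binomial expansion. Hence $W_l$ is a series in $r^2$ with non-negative coefficients. In particular, it is even in $r$ and convex as a function of $r^2$.

Let $r_0=0$ and $r_l=|\omega_1+\dots+\omega_l|\le l$. Fix $l\ge1$ and put $y_0=(\omega_1+\dots+\omega_{l-1})\cdot\omega_l$. Then
\begin{equation*}
|y_0|\le r_{l-1},
\qquad
\varrho_l=\frac{l+1+y_0}2,
\qquad
r_l^2=r_{l-1}^2+1+2y_0.
\end{equation*}
The function
\begin{equation*}
y\mapsto\varphi\Big(\frac{l+1+y}2\Big)+W_l\Big(\sqrt{r_{l-1}^2+1+2y}\,\Big)
\end{equation*}
is convex on $[-r_{l-1},r_{l-1}]$. At either endpoint $y=\pm r_{l-1}$, it equals
\begin{equation*}
\varphi\Big(\frac{l+1+y}2\Big)+W_l(1+y)=W_{l-1}(y)=W_{l-1}(r_{l-1}).
\end{equation*}
Evaluating at $y_0$, we find $\varphi(\varrho_l)\le W_{l-1}(r_{l-1})-W_l(r_l)$. We sum over $l$, noting that $W_{N-1}=0$ and $W_0(0)=\sum_{k=1}^{N-1}\varphi(k)$.
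\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:reduction}]
Write $\nabla E_s=\kappa V+F$, where $F_j=\sum_{i\ne j}T(u_{ij})\,\omega_{ji}$, and
\begin{equation*}
E_s=\binom N2g(0)+\frac\kappa2\,G+\tilde E,
\qquad
G(X)=\sum_{i<j}u_{ij}^2,
\qquad
\tilde E(X)=\sum_{i<j}\tilde g(u_{ij}).
\end{equation*}

\textit{Step~1: the quadratic part}.
Each pair lies in $N-2$ triangles. Expanding the squares, we get
\begin{equation*}
|V|^2=2G(X)+2\sum_\triangle\sum_\cyc\bar b\,\bar c\cos A
=NG(X)-\pi^2\binom N3+2\sum_\triangle Q.
\end{equation*}
Since $G(P_N)=\frac N2\sum_{k=1}^{N-1}(\pi-\frac{2\pi k}N)^2=\frac{\pi^2}N\binom N3$, this means that
\begin{equation}
\label{eq:step1}
N\,\frac\kappa2\big(G(X)-G(P_N)\big)+\frac\kappa2\,|V|^2+\kappa\sum_\triangle Q=\langle\kappa V,V\rangle.
\end{equation}

\textit{Step~2: symmetrization}.
In the same way,
\begin{align*}
\langle F,V\rangle
&=2\sum_{i<j}T(u_{ij})\,u_{ij}+\sum_\triangle\sum_\cyc T(\bar a)\,(M_a-a)\\
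&=\sum_{i<j}T(u_{ij})\,(2\pi-N\theta_{ij})+\sum_\triangle\sum_\cyc T(\bar a)\,M_a.
\end{align*}
By~\eqref{eq:R}, we thus have
\begin{equation}
\label{eq:step2}
\langle F,V\rangle=\sum_\triangle R_T+\frac12\sum_{j=1}^NJ_j,
\end{equation}
where
\begin{equation*}
J_j=\sum_{i\ne j}T(u_{ij})\,(2\pi-N\theta_{ij})
+\pi\sum_{\substack{i<k\\ i,k\ne j}}\min\{T(u_{ij}),T(u_{kj})\}\,(1+\omega_{ji}\cdot\omega_{jk}).
\end{equation*}

\textit{Step~3: the term of a single charge}.
Fix $j$. Let $\theta_1\le\dots\le\theta_{N-1}$ be the distances from $x_j$ to the other points, let $\omega_l$ be the corresponding directions, and let $u_l=\pi-\theta_l$. As $T$ is non-decreasing,
\begin{equation*}
J_j=\sum_{l=1}^{N-1}T(u_l)\,(2\pi\varrho_l-N\theta_l).
\end{equation*}
Let $\varphi(x)=\tilde g(\pi-\frac{2\pi x}N)$. We have $1\le\varrho_l\le N-1$, and the convexity of $\tilde g$ on $(-\pi,\pi)$ gives
\begin{equation*}
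\tilde g(u_l)+T(u_l)\Big(\theta_l-\frac{2\pi\varrho_l}N\Big)\le\varphi(\varrho_l).
\end{equation*}
Lemma~\ref{res:rank} then yields
\begin{equation*}
\sum_{i\ne j}\tilde g(u_{ij})-\frac{J_j}N\le\sum_{k=1}^{N-1}\varphi(k)=\frac2N\,\tilde E(P_N).
\end{equation*}
Summing over $j$ and using~\eqref{eq:step2}, we obtain
\begin{equation*}
N\big(\tilde E(X)-\tilde E(P_N)\big)+\sum_\triangle R_T\le\langle F,V\rangle.
\end{equation*}
Adding~\eqref{eq:step1} proves the theorem.
\end{proof}

\section{Estimates for the triangle terms}
\label{sec:triangles}

In this section all triangles are non-degenerate. We keep the notation of Section~\ref{subsec:triangles} and abbreviate $u=\bar c=\gamma+\delta$.

\subsection{Bounds valid for every exponent}

\begin{lemma}[Signs of $S_1$, $S_2$, $S_3$ and $Q$]
\label{res:signs}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $S_1\ge\frac23\,\Omega\,\bar b\,\bar c$ and $S_2\ge\frac23\,\Omega\,\bar b\,\bar c$.
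\item[(ii)] $S_3\ge0$ if $c\le\frac\pi2$, and $S_3\ge-\pi\Omega/u$ if $c>\frac\pi2$.
\item[(iii)] $Q\ge m\,\Omega\,u^2(\pi-2\gamma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of~(i)}.
By~\eqref{eq:S1} and the superadditivity of $h(x)-x^2/3$,
\begin{equation*}
\frac{S_1}\Omega\ge\frac{(\beta+\gamma+\delta)^2-\beta^2-\gamma^2+\delta^2}3=\frac23(\beta+\delta)(\gamma+\delta).
\end{equation*}
For $S_2$, we first observe that
\begin{equation}
\label{eq:cot_sum}
\cot\alpha+\cot\beta=\frac{2\sin c}{\cos(\alpha-\beta)-\cos c}\ge2\tan\frac u2\ge u.
\end{equation}
Since $\beta\le\frac{\pi-u}2$, we also have $\frac23\bar b\,\bar c\le\frac\pi3u+\frac13(\delta^2-\gamma^2)$. Hence~\eqref{eq:S2} gives
\begin{equation*}
\frac{S_2}\Omega-\frac23\,\bar b\,\bar c\ge\frac\pi6\,u+\psi(\delta)-\psi(\gamma),
\qquad
\psi(x)=2h(x)-\frac{x^2}3.
\end{equation*}
The function $\psi$ is non-negative and convex, with $\psi(0)=0$ and $\psi(\frac\pi3)<0.43<\frac\pi6\cdot\frac\pi3$. Therefore $\psi(\gamma)\le\frac\pi6\gamma\le\frac\pi6u$, and the right-hand side is non-negative.

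\smallskip

\textit{Proof of~(ii)}.
If $c\le\frac\pi2$, then $\alpha+\beta\le\gamma+\delta$, so that $\delta\ge\alpha\ge\beta\ge\gamma$. Thus $S_3\ge0$ by~\eqref{eq:S3}. If $c>\frac\pi2$, then $\gamma\le u<\pi-u$. Superadditivity and~\eqref{eq:h_reflect} give
\begin{equation*}
u\,\big(h(\alpha)+h(\beta)+h(\gamma)\big)\le u\,h(\pi-u)+(\pi-u)\,h(u)=\pi.
\end{equation*}

\smallskip

\textit{Proof of~(iii)}.
Applying Lemma~\ref{res:q} to $(\alpha,\beta)$ and then to $(c,\gamma)$, we get
\begin{equation*}
q(\alpha)+q(\beta)+q(\gamma)\ge2\pi-q(\delta)+m\,(\alpha\beta u+c\gamma\delta).
\end{equation*}
By~\eqref{eq:Q}, it follows that $Q/\Omega\ge2\pi h(\delta)+m\,(\alpha\beta u+c\gamma\delta)$. Now $2h(\delta)\ge\frac23\delta^2\ge m\delta^2$, and $\alpha\beta\ge\gamma(c-\gamma)$ because $\alpha,\beta\ge\gamma$. Recalling that $c=\pi-u$ and $\delta=u-\gamma$, we conclude that
\begin{equation*}
\frac Q{m\Omega}\ge\pi(u-\gamma)^2+\gamma(c-\gamma)u+c\gamma(u-\gamma)=u^2(\pi-2\gamma).
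\qedhere
\end{equation*}
\end{proof}

\subsection{The case \texorpdfstring{$s\le2$}{s at most 2}}

In this range, each triangle can be treated on its own.

\begin{proposition}[Triangle terms for $s\le2$]
\label{res:small_s}
If $0\le s\le2$, then every triangle satisfies $R_T\ge-0.99\,\kappa Q$.
\end{proposition}

By~\eqref{eq:T}, for $s\le2$ we have $0\le T(u)\le\kappa u^3\ell(u)$, where
\begin{equation*}
\ell(u)=\frac1{u^3}\Big(\frac{2\tan\frac u2}{\cos^2\frac u2}-u\Big).
\end{equation*}
This is a series in $u^2$ with non-negative coefficients, so it is increasing and convex on $(0,\pi)$. Moreover,
\begin{equation}
\label{eq:l_values}
\ell(\tfrac\pi3)=\tfrac{27}{\pi^3}\big(\tfrac8{3\sqrt3}-\tfrac\pi3\big)<0.429,
\qquad
\ell(\tfrac\pi2)=\tfrac8{\pi^3}\big(4-\tfrac\pi2\big)<0.627.
\end{equation}
We isolate the calculus needed for Proposition~\ref{res:small_s}.

\begin{lemma}[A two-variable inequality]
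\label{res:calculus}
Let $H(u,\gamma)=h(\pi-u-\gamma)+2h(\gamma)$. If $0<u\le\frac\pi2$ and $0\le\gamma\le\min\{u,\frac{\pi-u}2\}$, then
\begin{equation*}
\ell(u)\,u\,H(u,\gamma)\le0.525\,(\pi-2\gamma).
\end{equation*}
\end{lemma}

\begin{proof}
Since $H$ is convex in $\gamma$, only the endpoints of the range of $\gamma$ need to be checked. We use~\eqref{eq:h_values} and~\eqref{eq:l_values} throughout.

\smallskip

\textit{Case~1: $\gamma=0$}.
By~\eqref{eq:h_reflect}, $uH=\pi-(\pi-u)h(u)$. If $u\le\frac\pi3$, then $\ell uH\le0.429\,\pi$. If $u\ge\frac\pi3$, then $\ell uH\le0.627\,(1-\frac{0.395}2)\,\pi<0.51\,\pi$.

\smallskip

\textit{Case~2: $\gamma=u\le\frac\pi3$}.
As $0.429\cdot1.22<0.525$, it suffices to prove that $uH\le1.22\,(\pi-2u)$.

If $u\le\frac\pi4$, then~\eqref{eq:h_reflect} gives $u\,h(\pi-2u)\le\frac\pi2\le\pi-2u$, while $2u\,h(u)\le0.215\,(\pi-2u)$.

If $\frac\pi4\le u\le\frac\pi3$, we note that $H(u,u)$ is convex in $u$. It is less than $1.43$ at $u=\frac\pi4$ and less than $1.19$ at $u=\frac\pi3$. Hence $H(u,u)\le1.22\,(4-\frac{9u}\pi)$. Finally, $u\,(4-\frac{9u}\pi)\le\pi-2u$ because $(\pi-3u)^2\ge0$.

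\smallskip

\textit{Case~3: $\gamma=\frac{\pi-u}2$ and $u\ge\frac\pi3$}.
Here $\pi-2\gamma=u$ and $H=3h(\gamma)$. Write $u=\frac\pi3+\frac\pi6r$ with $0\le r\le1$. By the convexity of $\ell$ and $h$,
\begin{equation*}
3\,\ell(u)\,h(\gamma)\le3\,(0.429+0.198\,r)(0.396-0.181\,r)\le3\cdot0.171<0.525.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res:small_s}]
By~\eqref{eq:abel} and Lemma~\ref{res:signs}(i), we have $R_T\ge T(u)S_3$. In view of Lemma~\ref{res:signs}(ii) and~(iii), we may assume that $u<\frac\pi2$. Since $\alpha,\beta\ge\gamma$ and $\alpha+\beta=\pi-u$, convexity gives $h(\alpha)+h(\beta)\le h(\pi-u-\gamma)+h(\gamma)$. Hence $-S_3\le\Omega H(u,\gamma)$ by~\eqref{eq:S3}. Lemmas~\ref{res:calculus} and~\ref{res:signs}(iii) now yield
\begin{equation*}
-R_T\le\kappa\,\Omega\,u^3\ell(u)\,H(u,\gamma)
\le0.525\,\kappa\,\Omega\,u^2(\pi-2\gamma)
\le\frac{0.525}m\,\kappa Q\le0.99\,\kappa Q.
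\qedhere
\end{equation*}
\end{proof}

\subsection{The case \texorpdfstring{$s>2$}{s larger than 2}}

For larger exponents we estimate the sum over all triangles, assuming that the energy is high.

\begin{proposition}[Triangle terms for $s>2$]
\label{res:large_s}
Let $s>2$. If $X\in\Conf$ is generic and
\begin{equation}
\label{eq:high}
3E_s(X)>1.54\,N(N-1)+N^2,
\end{equation}
then $\sum_\triangle R_T\ge0$.
\end{proposition}

We will compare different triangles through the following lemma. Let $\lambda_1\ge\dots\ge\lambda_{n+1}\ge0$ be the eigenvalues of $\sum_kx_k\otimes x_k$, whose sum is $N$, and let $\mu=N-\lambda_1-\lambda_2$. We write $D_{ijk}$ for the Gram determinant of $x_i,x_j,x_k$.

\begin{lemma}[Gram determinants and flatness]
\label{res:gram}
For a generic configuration and all $i\ne j$,
\begin{equation*}
\sum_kD_{ijk}\ge\mu\sin^2\theta_{ij}
\qquad\text{and}\qquad
\sum_\triangle D\le\frac{\mu N^2}4.
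\end{equation*}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of $x_i$ and $x_j$. Then $D_{ijk}=\sin^2\theta_{ij}\,(1-|\Pi x_k|^2)$ and $\sum_k|\Pi x_k|^2\le\lambda_1+\lambda_2$. This gives the first inequality.

Next, $\sum_\triangle D$ is the sum of the principal $3\times3$ minors of the Gram matrix of $X$. It therefore equals the third elementary symmetric function of the $\lambda_p$, which is at most
\begin{equation*}
\lambda_1\lambda_2\,\mu+(\lambda_1+\lambda_2)\frac{\mu^2}2+\frac{\mu^3}6
\le\frac\mu4\big((N-\mu)^2+2(N-\mu)\mu+\mu^2\big)=\frac{\mu N^2}4.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{res:large_s}]
Let $T_1=\min\{T,T(\frac{2\pi}3)\}$ and $T_2=T-T_1$. Both are non-negative and non-decreasing, and $R_T=R_{T_1}+R_{T_2}$ by~\eqref{eq:abel}.

\smallskip

\textit{Step~1: every triangle satisfies $R_{T_1}\ge-\frac s3D$}.
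If $c\le\frac\pi2$, then $R_{T_1}\ge0$ by Lemma~\ref{res:signs}. So let $c>\frac\pi2$ and put $T_*=T(\frac\pi2)$. Note that $T_*\le g'(\frac\pi2)=\frac s2\,2^{-s/2}\le\frac s4$. Since $T(u)/u^3$ is non-decreasing, Lemma~\ref{res:signs}(ii) gives
\begin{equation}
\label{eq:deficit}
T_1(u)\,S_3\ge-\frac8{\pi^2}\,T_*\,\Omega\,u^2.
\end{equation}

If $a\le\frac\pi3$, then $T_1(\bar a)=T(\frac{2\pi}3)\ge\frac{64}{27}T_*$, while $T_1(\bar c)\le T_*$. By~\eqref{eq:abel}, Lemma~\ref{res:signs}(i) and $\bar b\ge\bar c$, we get
\begin{equation*}
R_{T_1}\ge\Big(\frac23\cdot\frac{37}{27}-\frac8{\pi^2}\Big)T_*\,\Omega\,u^2\ge0.
\end{equation*}

If $a>\frac\pi3$, then $\sin a\ge\frac{\sqrt3}2$, because $a<\frac{2\pi}3$. Also $\sin b\ge\frac{\sqrt3}2\sin c$, because $\frac\pi3<b\le c$. Using $u\le\frac\pi2\sin c$ in~\eqref{eq:deficit}, we find
\begin{equation*}
R_{T_1}\ge-2\,T_*\,\Omega\sin^2c=-T_*\,D\,\frac{\sin c}{\sin a\sin b}\ge-\frac43\,T_*D\ge-\frac s3\,D.
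\end{equation*}

\textit{Step~2: every triangle satisfies}
\begin{equation}
\label{eq:gain}
R_{T_2}\ge\sum_\cyc T_2(\bar a)\,w_a,
\qquad\text{where}\quad
w_a=\frac D{3\sin a}=\frac23\,\Omega\sin b\sin c.
\end{equation}
By Lemma~\ref{res:signs}(i), we always have $S_1\ge w_a$. If $b\le\frac\pi3$, then $\delta\ge\frac\pi3\ge\gamma$, so~\eqref{eq:S2} and~\eqref{eq:cot_sum} give
\begin{equation*}
S_2\ge\frac\pi2\,\Omega\sin c\ge w_a+w_b.
\end{equation*}
If $c\le\frac\pi3$, then $\delta\ge\frac\pi2$ and $\alpha\le\frac\pi3$, so~\eqref{eq:S3} and~\eqref{eq:h_values} give
\begin{equation*}
S_3\ge\frac32\,\Omega\ge w_a+w_b+w_c.
\end{equation*}
Since $T_2(\pi-\theta)=0$ for $\theta\ge\frac\pi3$, inserting these bounds in~\eqref{eq:abel} proves~\eqref{eq:gain}.

\smallskip

\textit{Step~3: summation}.
Steps~1 and~2 and Lemma~\ref{res:gram} imply that
\begin{equation}
\label{eq:summed}
\sum_\triangle R_T\ge\frac\mu3\Big(\sum_{i<j}T_2(u_{ij})\sin\theta_{ij}-\frac{sN^2}4\Big).
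\end{equation}
Let $0<\theta\le\frac\pi3$ and $r=2\sin\frac\theta2$. Then $g'(\pi-\theta)=\frac s2\,r^{-s}\cot\frac\theta2$. Since $\kappa\le\frac s{16}$,
\begin{align*}
T_2(\pi-\theta)\sin\theta
&=s\,r^{-s}\cos^2\tfrac\theta2-\tfrac{\sqrt3}2\,s\sin\theta-\kappa\,(\tfrac\pi3-\theta)\sin\theta\\
&\ge s\Big(\frac34\,r^{-s}-\frac34-\frac{\pi^2}{16\cdot36}\Big)
\ge s\Big(\frac34\,r^{-s}-0.77\Big).
\end{align*}
The resulting bound also holds for $\theta>\frac\pi3$, where its right-hand side is negative. Thus the bracket in~\eqref{eq:summed} is at least
\begin{equation*}
\frac s4\big(3E_s(X)-1.54\,N(N-1)-N^2\big),
\end{equation*}
which is positive by~\eqref{eq:high}.
\end{proof}

\section{The highest critical value and the gradient flow}
\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{resi:equator} and~\ref{resi:gradient}}

Both theorems come from one estimate.

\begin{proposition}[Estimate above the equator]
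\label{res:above}
Assume~\eqref{eqi:range}. If $X\in\Conf$ and $E_s(X)\ge E_s(P_N)$, then
\begin{equation}
\label{eq:above}
N\big(E_s(X)-E_s(P_N)\big)+\frac\kappa2\,|V|^2+\frac\kappa{100}\sum_\triangle Q
\le\langle\nabla E_s(X),V\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Both sides of~\eqref{eq:above} are continuous on $\Conf$. So it is enough to prove the inequality for generic configurations close to $X$. For $s\le2$, this follows from Theorem~\ref{res:reduction} and Proposition~\ref{res:small_s}.

Let $s>2$ and $N\ge20$. By Jensen's inequality and~\eqref{eqi:values},
\begin{equation*}
E_s(P_N)\ge\binom N2\Big(\frac{N+1}{12}\Big)^{s/2}\ge\frac{N(N^2-1)}{24}.
\end{equation*}
The quantity $\frac18(N^2-1)-1.54\,(N-1)-N$ equals $0.615$ at $N=20$ and is increasing for $N\ge20$. Hence~\eqref{eq:high} holds at $X$, and thus in a neighborhood of $X$. We can then apply Theorem~\ref{res:reduction}, Proposition~\ref{res:large_s} and Lemma~\ref{res:signs}(iii).
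\end{proof}

By Lemma~\ref{res:signs}(iii) and continuity, $Q\ge0$ for every triangle, degenerate or not.

\begin{proof}[Proof of Theorem~\ref{resi:gradient}]
There is nothing to prove if $E_s(X)<E_s(P_N)$. Otherwise, we combine~\eqref{eq:above} with $\langle\nabla E_s,V\rangle\le\frac1{2\kappa}|\nabla E_s|^2+\frac\kappa2|V|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resi:equator}]
Let $X$ be a critical point with $E_s(X)\ge E_s(P_N)$. We show that $X$ is a regular polygon on a great circle.

By~\eqref{eq:above}, $V=0$ and $Q=0$ for every triangle of $X$. By Lemma~\ref{res:signs}(iii), any three points of $X$ are linearly dependent, so $X$ lies on a great circle. After relabeling, let $\phi_1<\dots<\phi_N<\phi_1+2\pi$ be the angular coordinates of its points, and set $\phi_{j+N}=\phi_j+2\pi$. The component of $V_j$ along the oriented circle is
\begin{equation*}
v_j=\sum_{k=1}^{N-1}(\pi-\phi_{j+k}+\phi_j).
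\end{equation*}
Therefore $0=v_{j+1}-v_j=N(\phi_{j+1}-\phi_j)-2\pi$ for every $j$, and the points are equally spaced.
\end{proof}

\subsection{The gradient flow}

\begin{proof}[Proof of Corollary~\ref{resi:flow}]
The pair potential is bounded below and tends to $+\infty$ at collisions. So the sublevel sets of $E_s$ are compact, and the flow exists for all $t\ge0$. By Theorem~\ref{resi:gradient}, the function $y(t)=E_s(X(t))-E_s(P_N)$ satisfies $y'\le-2\kappa Ny$, which gives the decay estimate.

Let $L>E_s(P_N)$. Every trajectory then enters $\{E_s\le L\}$ in finite time. The entry time is continuous in the initial point, since $\nabla E_s\ne0$ on $\{E_s=L\}$. The flow stopped at this time, reparametrized over $[0,1]$, is the required retraction.
\end{proof}

\section{A pointwise bound in the logarithmic case}
\label{sec:log}

We derive Theorem~\ref{resi:pointwise} from a differential inequality. Let $p(z)=\prod_j|z-x_j|$ and $U=\log p$, both smooth for $|z|<1$. In polar coordinates $z=te$, with $|e|=1$, we write
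\begin{equation*}
\nabla^\perp U=\nabla U-(\partial_tU)\,e,
\qquad
\mathcal L=\partial_t^2-\frac{N-1}t\,\partial_t.
\end{equation*}

\begin{lemma}[A Riccati-type inequality]
\label{res:riccati}
If $X$ is a critical point of $E_0$, then $\mathcal Lp\le p\,|\nabla^\perp U|^2$ for $0<|z|<1$.
\end{lemma}

\begin{proof}
Since $(x_j-x_l)\cdot x_j=\frac12|x_j-x_l|^2$, the equilibrium equations are
\begin{equation}
\label{eq:log_eq}
\sum_{l\ne j}\frac{x_j-x_l}{|x_j-x_l|^2}=\frac{N-1}2\,x_j.
\end{equation}
Summing them gives $\sum_jx_j=0$, as in~\cite{DLT02}.

Fix $z=te$ and let $\mathsf B(v,w)=2(v\cdot e)(w\cdot e)-v\cdot w$. For distinct non-zero vectors $v,w$, expanding gives
\begin{align*}
\mathsf B\big(|w|^2v-|v|^2w,\,w-v\big)&-|v-w|^2\,\mathsf B(v,w)\\
&=2(v\cdot w)\,\mathsf B(v,w)-|w|^2\,\mathsf B(v,v)-|v|^2\,\mathsf B(w,w).
\end{align*}
The right-hand side is twice the Gram determinant of $v,w,e$, so it is non-negative. We choose $v=z-x_j$ and $w=z-x_l$, and divide by $|v|^2|w|^2|v-w|^2$. With $k_j=(z-x_j)/|z-x_j|^2$, this yields
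\begin{equation*}
\mathsf B(k_j,k_l)\le\frac{\mathsf B(k_j-k_l,\,x_j-x_l)}{|x_j-x_l|^2}.
\end{equation*}
Summing over all ordered pairs and using~\eqref{eq:log_eq}, we obtain
\begin{equation}
\label{eq:log_sum}
\sum_{j\ne l}\mathsf B(k_j,k_l)\le(N-1)\sum_j\mathsf B(k_j,x_j).
\end{equation}
We have $\nabla U=\sum_jk_j$ and $\partial_t^2U=-\sum_j\mathsf B(k_j,k_j)$. So the left-hand side of~\eqref{eq:log_sum} equals
\begin{equation*}
(\partial_tU)^2-|\nabla^\perp U|^2+\partial_t^2U=\frac{\partial_t^2p}p-|\nabla^\perp U|^2.
\end{equation*}
From $|x_j|=1$ one checks that $t\,\mathsf B(k_j,x_j)=k_j\cdot e+x_j\cdot e$. Since $\sum_jx_j=0$, the right-hand side of~\eqref{eq:log_sum} equals $\frac{N-1}t\,\frac{\partial_tp}p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resi:pointwise}]
For $\eps>0$, let $f(z)=p(z)-1+|z|^N+\eps|z|$ on the closed unit ball. We have $f(0)=0$, and $f>0$ on the boundary.

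Suppose that $f$ has a negative minimum. It is attained at some $z=te$ with $0<t<1$. There $\nabla f=0$, so that $\nabla^\perp U=0$ and $\mathcal Lf=\partial_t^2f\ge0$. But $\mathcal L(t^N)=0$, so Lemma~\ref{res:riccati} gives $\mathcal Lf\le-\eps(N-1)/t<0$, a contradiction.

Thus $f\ge0$, and~\eqref{eqi:ball} follows as $\eps\to0$. To get the last assertion, we take $z=tx_i$ in~\eqref{eqi:ball}, divide by $1-t$ and let $t\to1$.
\end{proof}

\end{document}
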